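# A short proof of non-scattering below the Strauss exponent for Schrödinger equations without gauge invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyazaki and Sobajima proved that, below the Strauss exponent, solutions of $i\partial_tu+\frac12\Delta u=F(u)$ with a coercive nonlinearity and weighted $L^2$ data have no nonzero scattering state. We give a one-page proof of a stronger statement. It uses one weight, the Poisson kernel, and needs no asymptotic profile, no space-time cutoff and no case distinction. In a separate section we show that the same estimates give blow-up for all sufficiently small multiples of any nonzero weighted datum.

## 1. The theorem

Let $d\ge1$ and $p>1$, and consider
$$
i\partial_tu+\tfrac12\Delta u=F(u)\quad\text{on }[0,\infty)\times\mathbb R^d,\qquad u(0)=u_0. \tag{NLS}
$$
As in [MS], we assume throughout:

* **(A1)** $F(0)=0$ and $|F(z)-F(w)|\le C(|z|+|w|)^{p-1}|z-w|$ for all $z,w\in\mathbb C$.
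* **(A2)** There are $c_0>0$ and $\theta\in\mathbb R$ such that $\operatorname{Re}[e^{i\theta}F(z)]\ge c_0|z|^p$ for all $z\in\mathbb C$.

Write $U(t)=e^{it\Delta/2}$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\|f\|_{\mathcal FH^\alpha}=\|\langle x\rangle^\alpha f\|_{L^2}$ and $(f,g)=\int f\bar g\,dx$. Put $q_0=\frac{4(p+1)}{d(p-1)}$. A *global solution* is a function $u\in C([0,\infty);L^2)\cap L^{q_0}_{\rm loc}([0,\infty);L^{p+1})$ satisfying
$$
u(t)=U(t)u_0-i\int_0^tU(t-\tau)F(u(\tau))\,d\tau .
$$

The Strauss exponent $p_{\rm st}(d)$ is the positive root of $dp^2-(d+2)p-2=0$. With
$$
k:=\frac{dp}{2}-1,
$$
rearranging gives
$$
p<p_{\rm st}(d)\iff k<\frac2{p-1}\iff q_0>2p. \tag{1}
$$

### Known results

**Theorem A** (Miyazaki–Sobajima [MS, Theorem 1.2]). *Let $1<p<p_{\rm st}(d)$, $\alpha>0$ and $\alpha\ge\frac2{p-1}-\frac d2$. Let $u$ be a global solution with $u_0\in\mathcal FH^\alpha$. Then $u_+=0$ in each of the following cases.*

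*(i) $p\le2$, $u_+\in L^2$, and $\|u-U(\cdot)u_+\|_{L^\infty(t,\infty;L^2)}\to0$ as $t\to\infty$.*

*(ii) $p>2$, $u_+\in\mathcal FH^\beta$ with $\beta>\frac d2-\frac dp$, and $t^{1/q}\|u-U(\cdot)u_+\|_{L^q(t,\infty;L^p)}\to0$ as $t\to\infty$, where $q=\frac{4p}{d(p-2)}$.*

Earlier non-scattering results at $p=1+2/d$ are due to Shimomura [Sh], Shimomura–Tsutsumi [ST] and Masaki–Miyazaki [MM]. Grira, Miyazaki and Tayachi [GMT] recently extended Theorem A to nonlinearities $K(x)F(u)$, and weakened the assumption on $u_+$ in (ii) to $u_+\in L^2\cap L^{p/(p-1)}$. As they explain, their proof follows the line of [MS]. I know of no other proof.

### What is new

We prove the following theorem.

**Theorem 1.** *Let $1<p<p_{\rm st}(d)$ and $\alpha>\max\{0,k-\frac d2\}$. Let $u$ be a global solution with $u_0\in\mathcal FH^\alpha$, and let $u_+\in L^2$. Suppose that, for some $q,r\in[2,\infty]$ with $\frac2q+\frac dr=\frac d2$,*
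$$
R^{1/q}\,\|u-U(\cdot)u_+\|_{L^q(R,2R;L^r)}\to0\qquad(R\to\infty). \tag{2}
$$
*Then $u_+=0$.*

Theorem 1 contains Theorem A. Indeed, $\frac2{p-1}-\frac d2>k-\frac d2$ by (1). Case (i) is $(q,r)=(\infty,2)$. Case (ii) is $(q,r)=(\frac{4p}{d(p-2)},p)$, where $q>2$ because $2<p<p_{\rm st}(d)$ forces $d\le2$. In addition, Theorem 1 needs less decay of $u_0$, needs only $u_+\in L^2$, and covers ordinary $L^2$ scattering when $p>2$.

The main contribution is the simpler proof. The central and longest step in [MS] is a lower bound for $\iint|u|^p$ on a truncated cone. There $u$ is split into the asymptotic profile $(it)^{-d/2}e^{i|x|^2/2t}\widehat{u_+}(x/t)$ and two errors. Each error is estimated once for $p\le2$ and again for $p>2$, using Plancherel or Hausdorff–Young, a weighted embedding, and dominated convergence.

We remove this step. **The behaviour of $U(t)u_+$ is never analysed.** By unitarity, $(u_+,g)=(U(t)u_+,U(t)g)$. For a Schwartz function $g$, the wave $U(t)g$ is pointwise dominated by a multiple of the Poisson kernel, and the equation controls $u$ against that same kernel. The choice of this weight also replaces the space-time cutoff of [MS] by a scalar differential inequality, and the three-case estimate of the data by a single one.

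The ideas we borrow are as follows. Finding the Strauss exponent by comparing a nonlinear a priori bound with the size of a free wave is the insight of [MS]. Differential inequalities for weighted averages go back to Kaplan [K], and were used for this equation by Fujiwara and Ozawa [FO]. Pairing with a free solution is classical, both in non-scattering proofs (Glassey, Strauss, Barab; see [MN]) and in blow-up proofs for wave equations [YZ].

## 2. Proof of Theorem 1

We have $k<d$, since otherwise $p-1>2/d$ and $k(p-1)>2$, contrary to (1). So we can fix $\gamma>0$ with
$$
k<\gamma<\min\Big\{d,\ \frac2{p-1},\ \frac d2+\alpha\Big\}. \tag{3}
$$
For $R\ge1$, let
$$
P_R(x)=c_d\,R^{-d}\langle x/R\rangle^{-d-1},\qquad \int P_R\,dx=1,
$$
be the Poisson kernel. Differentiation gives $|\Delta P_R|\lesssim R^{-2}P_R$. Constants below never depend on $R$, $t$ or $u$.

**Step 1: the equation controls $u$ against $P_R$.** Put
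$$
m(t)=\operatorname{Re}\int ie^{i\theta}u(t)P_R\,dx,\qquad M_R(t)=\Big(\int|u(t)|^pP_R\,dx\Big)^{1/p}.
$$
By Jensen's inequality, $|m|\le\int|u|P_R\,dx\le M_R$.

Since $|F(u)|\lesssim|u|^p$ and $q_0>p$, we have $F(u)\in L^1_{\rm loc}([0,\infty);L^{(p+1)/p})$. By Duhamel's formula, $u$ is therefore locally absolutely continuous in $H^{-d-2}$ and satisfies (NLS) there. We may thus pair (NLS) with $P_R\in H^{d+2}$. By (A2) and Young's inequality, for almost every $t$,
$$
\begin{aligned}
m'&=\operatorname{Re}\int e^{i\theta}\big(F(u)P_R-\tfrac12u\,\Delta P_R\big)\,dx\\
&\ge c_0M_R^p-CR^{-2}M_R\ \ge\ c\,(M_R^p-\delta^p),
\end{aligned} \tag{4}
$$
where $c=c_0/2$ and $\delta=C'R^{-2/(p-1)}$.

It follows that $m\le\delta$ at all times. Indeed, wherever $m>\delta$, (4) gives $m'\ge c(m^p-\delta^p)>0$. So if $m(t_0)>\delta$, then $m$ increases on $[t_0,\infty)$, and
$$
c\,(t-t_0)\le\int_{m(t_0)}^\infty\frac{dy}{y^p-\delta^p}<\infty\qquad\text{for all }t>t_0,
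$$
which is absurd.

For the initial value, note that $P_R\lesssim(R^2+|x|^2)^{-d/2}\le R^{-\gamma}\langle x\rangle^{\gamma-d}$, and that $\langle x\rangle^{\gamma-d-\alpha}\in L^2$ by (3). Cauchy–Schwarz gives $|m(0)|\lesssim R^{-\gamma}\|u_0\|_{\mathcal FH^\alpha}$.

Now integrate (4) over $[0,2R]$. Since $m(2R)\le\delta$ and $R\delta^p\lesssim\delta$, we obtain
$$
\int_0^{2R}M_R^p\,dt\ \le\ \frac{m(2R)-m(0)}c+2R\delta^p\ \lesssim\ R^{-2/(p-1)}+R^{-\gamma}\|u_0\|_{\mathcal FH^\alpha}. \tag{5}
$$
By (3), the right side is $o(R^{-k})$ as $R\to\infty$.

**Step 2: $P_R$ dominates free waves.** Fix $g\in\mathcal S(\mathbb R^d)$. Constants may now depend on $g$. The kernel formula for $U(t)$ gives
$$
|U(t)g(x)|=(2\pi t)^{-d/2}\Big|\int e^{-iy\cdot x/t}\,e^{i|y|^2/2t}g(y)\,dy\Big|.
$$
The function $e^{i|y|^2/2t}g(y)$ and each of its $y$-derivatives are bounded in $L^1$, uniformly for $t\ge1$. Integrating by parts, we see that the integral is $O(\langle x/t\rangle^{-d-1})$. Hence
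$$
|U(t)g|\lesssim R^{d/2}P_R\qquad\text{for }R\le t\le2R. \tag{6}
$$

**Step 3: unitarity.** Let $w(t)=u(t)-U(t)u_+$. For every $t$,
$$
(u_+,g)=(u(t),U(t)g)-(w(t),U(t)g).
$$
By (6), Hölder's inequality and $\|P_R\|_{L^{r'}}\lesssim R^{-d/r}$,
$$
|(u_+,g)|\lesssim R^{d/2}M_R(t)+R^{2/q}\|w(t)\|_{L^r}\qquad\text{for }R\le t\le2R.
$$
Average over $t\in[R,2R]$ and apply Hölder's inequality in $t$. Since $\frac d2-\frac1p=\frac kp$,
$$
|(u_+,g)|\lesssim\Big(R^{k}\int_R^{2R}M_R^p\,dt\Big)^{1/p}+R^{1/q}\|w\|_{L^q(R,2R;L^r)}.
$$
As $R\to\infty$, the first term tends to $0$ by (5), and the second by (2). So $(u_+,g)=0$ for every $g\in\mathcal S$, that is, $u_+=0$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 3. A by-product: small data blow-up

Nothing above depends on this section. Estimates (5) and (6) also give information when no scattering is assumed.

The small data blow-up results known to me [IW, II, FO] impose a sign condition on the datum and, for $p>1+2/d$, slow decay at infinity. Part (b) below needs neither. In particular, it applies to every nonzero $f\in C_0^\infty$.

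**Theorem 2.** *Let $p$ and $\alpha$ be as in Theorem 1.*

*(a) Every global solution with $u_0\in\mathcal FH^\alpha$ satisfies $U(-t)u(t)\to0$ in $\mathcal S'$ as $t\to\infty$.*

*(b) For each nonzero $f\in\mathcal FH^\alpha$ there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, there is no global solution with $u_0=\varepsilon f$.*

*Proof.* (a) Put $s=\frac2{p-1}-\frac d2$. By (1), $ps=1+\frac2{p-1}-k>1$, so $s>0$. We may therefore choose $\gamma$ in (3) with $\sigma:=\gamma-\frac d2>0$.

Fix $g\in\mathcal S$ and let $A(t)=(u(t),U(t)g)$. Duhamel's formula gives $A'=-i(F(u),U(t)g)$. By (6) and (5),
$$
\int_R^{2R}|A'|\,dt\lesssim R^{d/2}\int_R^{2R}M_R^p\,dt\lesssim R^{-s}+R^{-\sigma}\|u_0\|_{\mathcal FH^\alpha}.
$$
Let $T\ge1$. Summing over $R=2^jT$, $j\ge0$, shows that $A$ has a limit at infinity. This limit is $0$, because, as in Step 3,
$$
\frac1R\int_R^{2R}|A|\,dt\lesssim\Big(R^k\int_R^{2R}M_R^p\,dt\Big)^{1/p}\to0.
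$$
The same sum then gives
$$
|(u(T),U(T)g)|\lesssim T^{-s}+T^{-\sigma}\|u_0\|_{\mathcal FH^\alpha}\qquad(T\ge1), \tag{7}
$$
with a constant independent of $u$. This proves (a).

(b) Choose $g\in\mathcal S$ with $(f,g)=1$. Constants may now depend on $f$, but not on $\varepsilon$. Suppose that $u$ is a global solution with $u_0=\varepsilon f$, where $0<\varepsilon<1$. Define $T$ by $T^s=\varepsilon^{-3/2}$.

We have $q_0>2$ and $\frac2{q_0}+\frac d{p+1}=\frac d2$. The Strichartz estimate [C, Theorem 2.3.3] therefore states that $v(t)=U(t)\phi-i\int_0^tU(t-\tau)h(\tau)\,d\tau$ satisfies, uniformly in $t>0$,
$$
\|v(t)\|_{L^2}+\|v\|_{L^{q_0}(0,t;L^{p+1})}\lesssim\|\phi\|_{L^2}+\|h\|_{L^{q_0'}(0,t;L^{(p+1)/p})}. \tag{8}
$$
Let $X(t)=\varepsilon^{-1}\|u\|_{L^{q_0}(0,t;L^{p+1})}$ and $\eta=\varepsilon^{(p-1)/4}$. Since $1-\frac{p+1}{q_0}=\frac{s(p-1)}2$, Hölder's inequality gives, for $t\le T$,
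$$
\|F(u)\|_{L^{q_0'}(0,t;L^{(p+1)/p})}\lesssim T^{s(p-1)/2}\varepsilon^pX(t)^p=\varepsilon\eta X(t)^p.
$$
By (8), $X\le C_1(1+\eta X^p)$ on $[0,T]$. The function $X$ is continuous and $X(0)=0$. So if $\varepsilon$ is small enough that $\eta(2C_1)^p<1$, then $X$ cannot reach $2C_1$ on $[0,T]$.

Applying (8) with $\phi=0$ now gives $\|u(T)-\varepsilon U(T)f\|_{L^2}\lesssim\varepsilon\eta$. Together with (7), this yields
$$
1=(f,g)\lesssim\eta+\varepsilon^{-1}|(u(T),U(T)g)|\lesssim\varepsilon^{(p-1)/4}+\varepsilon^{1/2}+\varepsilon^{3\sigma/(2s)}.
$$
This is impossible for small $\varepsilon$. ∎

As in [MS] and [GMT], the endpoint $p=p_{\rm st}(d)$ is not addressed.
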